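# At least c/ε localized nodal states for semiclassical fractional Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Gou proved that the number of sign-changing solutions of a fractional Schrödinger equation localized in a potential well tends to infinity as $\varepsilon\to0$, provided $N\ge2$. Under the same hypotheses on the potential, we prove that this number is at least $c/\varepsilon$. The result holds in every dimension $N\ge1$, for all $0<s\le1$, and for subcritical and critical growth. We also show that their critical theorem cannot hold for all lower-order exponents, and we find the exact range for radially increasing wells when $N\ge 2$.

## 1. Results

Let $N\ge1$ and $0<s\le1$. Put $2^*=2N/(N-2s)$ if $N>2s$, and $2^*=\infty$ otherwise. We study
$$\varepsilon^{2s}(-\Delta)^su+V(x)u=\mu|u|^{p-2}u+\lambda|u|^{r-2}u,\qquad u\in H^s(\mathbb R^N),\tag{1}$$
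where $\mu>0$, $2<p<2^*$ and $r>p$. Throughout we assume:

**(V)** $V\in C^1(\mathbb R^N)$ and $0<a\le V\le b$. There is a smooth bounded domain $\Lambda$, with outer normal $\mathbf n$, such that $\nabla V\cdot\mathbf n>0$ on $\partial\Lambda$.

Let $\mathcal V=\{x\in\Lambda:\nabla V(x)=0\}$, and let $\mathcal V^\delta$ be its open $\delta$-neighbourhood. We consider three cases.

- **(S)** $\lambda=0$.
- **(C)** $N>2s$, $\lambda=1$, $r=2^*$ and $p>\frac{N+2s}{N-2s}$.
- **(P)** $r$ is arbitrary, possibly supercritical, and $\lambda>0$ is small depending on the number of solutions sought.

### Previous results

Chen and Gou [CG] proved the following statement for $0<s<1$ and $N\ge2$, in cases (S) and (C), and in case (P) with $r>2^*$.

**(CG)** For every $k$ there is $\varepsilon_k>0$ such that, for $\varepsilon<\varepsilon_k$, equation (1) has $k$ pairs of solutions $\pm u_j$. The solution $u_1$ is positive, the others change sign, and for every $\delta>0$,
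$$|u_j(x)|\le \frac{C(\delta,k)}{1+(\operatorname{dist}(x,\mathcal V^\delta)/\varepsilon)^{N+2s}}.$$

They asked whether $N=1$ can be allowed, and whether the restriction on $p$ in (C) can be dropped.

For $s=1$, the corresponding theorems are due to Chen–Wang [CW] and Chen–Liu–Wang [CLW]. See also D'Aprile–Pistoia [DP] for symmetric potentials. All these arguments fix $k$ and let $\varepsilon\to0$, and they give no rate. Solutions with of order $1/\varepsilon$ oscillations are known in settings where ODE methods apply [FT, FMT]. I know of no earlier rate for $s<1$, or for general wells in dimension $N\ge2$.

### New results

**Theorem 1.** Let $N\ge1$ and $0<s\le1$. In each of the three cases there are positive constants $c,C,\gamma$, $M_j$ ($j\ge1$) and $c_\delta$ ($\delta>0$), independent of $\varepsilon$, $k$ and $\lambda$, with the following property. Let
$$1\le k\le c/\varepsilon,$$
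and in case (P) let $\lambda\le ck^{-\gamma}$. Then (1) has $k$ distinct pairs of solutions $\pm u_1,\dots,\pm u_k$, where $u_1>0$ and the others change sign. They satisfy
$$\int \big(\varepsilon^{2s}|(-\Delta)^{s/2}u_j|^2+u_j^2\big)\le Cj\varepsilon^N,\qquad \|u_j\|_\infty\le M_j,\qquad |u_j(x)|\le Cj\Big(\frac{\varepsilon}{\operatorname{dist}(x,\Lambda)}\Big)^{N+2s}.$$
If $j\le c_\delta/\varepsilon$, the last bound holds with $\mathcal V^\delta$ in place of $\Lambda$.

In particular, (CG) holds with $\varepsilon_k=c/k$, and also for $N=1$. This answers the first question. The next theorem addresses the second.

**Theorem 2.** Let $0<s<1$, $N>2s$, $\lambda=1$ and $r=2^*$.

(a) Suppose $2<p\le\frac{4s}{N-2s}$ and $x\cdot\nabla V\ge0$. Then there is $\mu_0>0$ such that, for $\mu<\mu_0$, equation (1) has no positive solution for any $\varepsilon>0$.

(b) Suppose $p>\frac{4s}{N-2s}$, $N\ge2$, and $V$ and $\Lambda$ are invariant under $O(2)$ acting on $(x_1,x_2)$. Then (CG) holds for every $\mu>0$.

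For example, let $N\ge2$ and $V=2-e^{-|x|^2}$. Then (CG) holds for all $\mu>0$ exactly when $p\in(2,2^*)$ satisfies $p>4s/(N-2s)$. Nonexistence of *ground states* for constant $V$ is studied in [CD]. Part (a) excludes all positive solutions.

I do not claim that the order $1/\varepsilon$ is optimal. For general $V$ and $\mu$, the range $\max\{2,\frac{4s}{N-2s}\}<p\le\frac{N+2s}{N-2s}$ remains open.

### Method

We use the penalization of del Pino–Felmer [dPF] and invariant cones as in [BLW]. The main new step is Proposition 6, which localizes every penalized solution of rescaled energy at most $c/\varepsilon$. Profile decompositions are unavailable at such energies. Instead we iterate a Pohozaev inequality whose vector field is adapted to the set where the solution is large.

## 2. Setting

We rescale $x\mapsto\varepsilon x$ and write $V_\varepsilon(x)=V(\varepsilon x)$, and similarly for other coefficients. Put
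$$[u]=\|(-\Delta)^{s/2}u\|_2,\qquad \|u\|^2=[u]^2+\int V_\varepsilon u^2.$$
Let $q=2^*$ if $N>2s$, and $q=p+1$ otherwise. Put $q'=q/(q-1)$ and $\nu=2N/q\in(0,N)$.

### Truncation

For $K\ge1$ let
$$f_K(t)=|t|^{p-2}t\,\big(\mu+\lambda\min\{|t|,K\}^{r-p}\big).$$
In case (P) we require $\lambda K^{r-p}\le\lambda_*$, where $\lambda_*$ is a small constant. Capital letters denote primitives vanishing at $0$.

Put $\bar p=2^*$ in case (C), and $\bar p=p$ otherwise. Then $p\le\bar p\le q$ and $\bar p<p+1$. Uniformly in $K$,
$$\mu|t|^p\le pF_K\le tf_K,\qquad |f_K'|\le C(|t|^{p-2}+|t|^{\bar p-2}),\qquad NF_K-\tfrac{N-2s}2tf_K\ge c|t|^p.\tag{2}$$
When $r=2^*$, the last inequality holds because the $\lambda$-term divided by $t^{2^*-1}$ is nonincreasing for $t>0$. Constants in Sections 2–6 do not depend on $K$ or $\varepsilon$.

### Penalization

Fix $\tau\in(0,1)$ such that $0\le f_K'\le a/2$ on $[-\tau,\tau]$. Define $f_0=f_K$ on this interval and $f_0(t)=f_K(\tau)t/\tau$ outside it. Let $f_1=f_K-f_0$. Then $0\le f_0'\le a/2$, $2F_0\le tf_0$ and $tf_1\ge0$.

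Let $d_\Lambda$ be the signed distance to $\partial\Lambda$, positive outside $\Lambda$. Choose $\delta_0>0$ such that $d_\Lambda$ is smooth and $\nabla V\cdot\nabla d_\Lambda>0$ on $\{|d_\Lambda|\le2\delta_0\}$. Let $\omega$ be a smooth nonincreasing function of $d_\Lambda$, equal to $1$ on $\Lambda$ and to $0$ where $d_\Lambda\ge\delta_0$. The penalized equation is
$$(-\Delta)^su+V_\varepsilon u=\tilde f(x,u):=f_0(u)+\omega_\varepsilon f_1(u).\tag{3}$$
Its energy is $J(u)=\frac12\|u\|^2-\int\tilde F(x,u)$. Since $\tilde f=\omega_\varepsilon f_K+(1-\omega_\varepsilon)f_0$,
$$J(u)-\tfrac1pJ'(u)u\ge\tfrac12\big(\tfrac12-\tfrac1p\big)\|u\|^2.\tag{4}$$

### Kernels

Let $G_\alpha>0$ be the kernel of $((-\Delta)^s+\alpha)^{-1}$, let $G=G_1$, and put
$$\Gamma(x)=\min\{|x|^{-\nu},|x|^{-N-2s}\}.$$
The heat kernel satisfies $p_t+|x||\nabla p_t|\le Ct(t^{1/2s}+|x|)^{-N-2s}$, with a matching lower bound for $p_t$ when $s<1$; see [BJ]. Integrating against $e^{-\alpha t}$ gives
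$$G_\alpha+|x||\nabla G_\alpha|\le C_\alpha\Gamma.$$
If $s<1$ and $N>2s$, it also gives $G_\alpha\ge c_\alpha\Gamma$.

The function $\Gamma$ is integrable and satisfies $\Gamma(x/2)\le C\Gamma(x)$. Hence $\Gamma*\Gamma\le C\Gamma$. Taking Fourier transforms shows that
$$x\cdot\nabla G=-(N-2s)G-2s\,G*G.\tag{5}$$

For $\phi\in L^{q'}\subset H^{-s}$, strong monotonicity gives a unique solution $v=R\phi\in H^s$ of $(-\Delta)^sv+V_\varepsilon v-f_0(v)=\phi$. We have $R0=0$ and
$$|R\phi-R\hat\phi|\le C\,\Gamma*|\phi-\hat\phi|.\tag{6}$$
Indeed, the difference $w$ solves a linear equation with potential in $[a/2,b]$. Thus $|w|\le G_b*((b-\frac a2)|w|+|\phi-\hat\phi|)$, and iteration gives $|w|\le G_{a/2}*|\phi-\hat\phi|$.

### Boundedness

We use a form of the Brezis–Kato argument [BK].

**(BK)** *If $u\in H^s$ and $|u|\le C_0\Gamma*|u|^{q-1}$, then $u\in L^\infty$. If $N>2s$, the bound is uniform over bounded families for which $\int_{|u|>A}|u|^q\to0$ uniformly as $A\to\infty$.*

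By Hölder's inequality it suffices to bound $\|u\|_\ell$ for one large $\ell$. For $N\le2s$ this is Sobolev's inequality. For $N>2s$, write $|u|\le Tu+h$ in the form
$$|u|\le T|u|+h,\qquad Tw=C_0\Gamma*(|u|^{q-2}1_{\{|u|>A\}}w),\qquad h\in L^q\cap L^\infty.$$
For large $A$, the Hardy–Littlewood–Sobolev inequality shows that $T$ has norm at most $\frac12$ on $L^q$ and on $L^\ell$. Hence $|u|\le\sum_nT^nh\in L^\ell$, which proves (BK).

For a solution $u$ of (3), we always write $\phi=\omega_\varepsilon f_1(u)$. Then $u=R\phi$, and
$$|u|\le C\,\Gamma*|\phi|,\qquad |\phi|\le C\omega_\varepsilon|u|^{\bar p-1}1_{\{|u|>\tau\}}\le C|u|^{q-1},\tag{7}$$
$$\int\big(|\phi|+|\phi|^{q'}\big)\le C\int u\phi\le C\|u\|^2.\tag{8}$$
So $u$ is bounded by (BK). Consequently it is continuous and belongs to $H^{2s}$.

## 3. Solutions of the penalized equation

**Proposition 3.** There are $c,C>0$ such that, for $1\le j\le c/\varepsilon$, equation (3) has a positive solution with $\|u\|^2\le C$, and at least $j-1$ pairs of sign-changing solutions with $\|u\|^2\le Cj$.

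*Proof.* Palais–Smale sequences are bounded by (4). The map $J'$ is a strongly monotone map minus the map $u\mapsto\omega_\varepsilon f_1(u)$, which is compact because $K<\infty$. So $J$ satisfies the Palais–Smale condition.

Take $j$ disjointly supported translates $\varphi_i$ of a fixed nonnegative smooth bump, all supported in $\Lambda/\varepsilon$. Let $Y$ be their span. Since $\|w\|\le C\|w\|_{H^1}$,
$$J\Big(\sum t_i\varphi_i\Big)\le\sum(Ct_i^2-c|t_i|^p).$$
Thus $J\le Cj$ on $Y$, and $Y\cap\{J\ge0\}$ is bounded.

The negative gradient flow is $\dot u=-u+\mathcal A(u)$, where $\mathcal A(u)=((-\Delta)^s+V_\varepsilon)^{-1}\tilde f(x,u)$ is Lipschitz on bounded sets. Let $\mathcal P$ be the cone of nonnegative functions, and let $d_\pm(u)=\operatorname{dist}(u,\pm\mathcal P)$. We have $\mathcal A(u)=\mathcal A(u_+)-\mathcal A(u_-)$ with $\mathcal A(u_\pm)\in\mathcal P$. Therefore
$$d_+(\mathcal A(u))\le\|\mathcal A(u_-)\|\le\tfrac{\sqrt a}2\|u_-\|_2+C\|u_-\|_q^{q-1}\le\tfrac34d_+(u)$$
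whenever $d_+(u)\le\sigma$, for a small constant $\sigma$.

Since $d_+$ is sublinear, the variation of constants formula gives $d_+(u(t))\le e^{-t/4}d_+(u(0))$ on $D=\{d_+<\sigma\}$. The same holds for $d_-$ on $-D$. Thus $\pm D$ and $\pm\mathcal P$ are forward invariant, and orbits in $D\cap(-D)$ converge to $0$.

The basin of attraction $\mathcal B$ of $0$ is therefore open and contains $D\cap(-D)$. Its boundary is symmetric and forward invariant, and $J\ge0$ there. Hence the flow is global on $\partial\mathcal B$.

An orbit starting in $\partial\mathcal B\cap\mathbb R_+\varphi_1$ accumulates at a nonzero solution $u\ge0$ with $J(u)\le C$. This solution is positive because $u=G_b*((b-V_\varepsilon)u+\tilde f(x,u))$.

By the Borsuk–Ulam theorem, $\partial\mathcal B\cap Y$ has Krasnoselskii genus at least $j$. Let $O$ be the set of points of $\partial\mathcal B$ whose orbits meet $D$. It is relatively open and disjoint from $-O$. So $\mathcal M=\partial\mathcal B\setminus(O\cup-O)$ is closed, symmetric and forward invariant, and $\mathcal M\cap Y$ has genus at least $j-1$.

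Now apply the usual Lusternik–Schnirelmann argument to the flow on $\mathcal M$, with the levels
$$\inf\{\max_BJ:\ B\subset\mathcal M\text{ compact, symmetric, of genus}\ge i\},\qquad 1\le i\le j-1.$$
It gives $j-1$ pairs of critical points in $\mathcal M$ with $J\le Cj$. They change sign because $\mathcal M$ does not meet $\pm\mathcal P$. The norm bounds follow from (4). ∎

## 4. Three tools

### A Pohozaev identity

The next lemma also allows $\omega\equiv1$.

**Lemma 4.** Let $v\in H^{2s}\cap L^\infty$ solve (3) in an open set $U$, and put $h=(-\Delta)^sv+v$ on $\mathbb R^N$. Let $X$ be a Lipschitz vector field and $\psi$ a bounded function, both compactly supported in $U$. Then
$$\int m(x,v)=\int(\operatorname{div}X+N\psi)P(x,v)+\mathcal E(v),\tag{9}$$
where $P(x,t)=\frac12(1-V_\varepsilon)t^2+\tilde F(x,t)$,
$$m(x,t)=\psi\Big(N\tilde F-\tfrac{N-2s}2t\tilde f-sV_\varepsilon t^2\Big)+\tfrac12(X\cdot\nabla V_\varepsilon)t^2-(X\cdot\nabla\omega_\varepsilon)F_1(t),$$
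and
$$\begin{aligned}\mathcal E(v)={}&\tfrac12\iint h(x)h(y)\,\big[X(x)-X(y)+\psi(x)(x-y)\big]\cdot\nabla G(x-y)\\&+s\iint h(x)v(y)\,\big[\psi(x)-\psi(y)\big]\,G(x-y).\end{aligned}$$

Both kernels in $\mathcal E$ are bounded by $C(\operatorname{Lip}X+\|\psi\|_\infty)\Gamma(x-y)$. **They vanish if $x$ and $y$ lie in a ball on which $\psi$ is constant and $DX=-\psi I$.**

*Proof.* We have $v=G*h$. Convolution with $G$ gains $2s$ derivatives, and $\nabla G$ is integrable away from the origin. In $U$, the function $h=\partial_tP(x,v)$ is locally Lipschitz in $(x,v)$. A finite bootstrap therefore gives $v\in H^1_{\rm loc}(U)$.

Since $\nabla G$ is odd,
$$\int h\,X\cdot\nabla v=\tfrac12\iint h(x)h(y)(X(x)-X(y))\cdot\nabla G(x-y).$$
To justify this, first mollify $h$, so that $\nabla v=\mathrm{p.v.}\,\nabla G*h$. Then pass to the limit, using that the right side is continuous for $h\in L^2$. Together with (5), this gives
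$$\mathcal E(v)=\int h\,X\cdot\nabla v-\tfrac{N-2s}2\int\psi hv-s\int\psi v^2.$$
Finally, substitute $\int h\,X\cdot\nabla v=-\int(P\operatorname{div}X+X\cdot\nabla_xP)$. ∎

### Collapsing a thin set

For a bounded open set $\Omega$, let $\Omega_i$ be its projection on the $i$-th axis. Define
$$Z_\Omega(x)=\big(|\Omega_i\cap(-\infty,x_i)|\big)_{i=1}^N.$$
Both $Z_\Omega$ and $x-Z_\Omega(x)$ are 1-Lipschitz. On $\Omega$ we have $DZ_\Omega=I$, so $x-Z_\Omega(x)$ is locally constant there. If $\Omega$ is covered by balls whose radii sum to $\ell$, then $|Z_\Omega|\le2\sqrt N\,\ell$.

### A covering lemma

**Lemma 5.** Let $0\le g\in L^1\cap L^\infty$, $0<\rho\le1$ and $\eta>0$. Suppose $g\le C_0(\Gamma*g)^{q-1}$ on the $\rho$-neighbourhood of a set $U$. Then $U\cap\{\Gamma*g>\eta\}$ is covered by two families of balls centred in $U$:

- at most $C\|g\|_1/(\eta\rho^\nu)$ balls of radius $1$;
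- at most $C\int g^{q'}$ balls of radius $2\rho$.

Here $C$ depends only on $C_0,N,s,q$.

*Proof.* Put $H=\Gamma*g$ and $T=(1+|\cdot|)^{-N-2s}*g$. Let $C_1$ be a large constant. The function $T$ varies by a bounded factor on unit balls, and $\int T\le C\|g\|_1$. So the first family can be chosen to cover $U\cap\{T\ge\eta\rho^\nu/C_1\}$.

At any remaining point $x_0$ we have $\rho^\nu H(x_0)>C_1T(x_0)$. We use the standard point-selection argument. Let $x_1$ maximize $(\rho-|x-x_0|)^\nu H(x)$ on $\overline{B_\rho(x_0)}$. Put
$$2\varrho=\rho-|x_1-x_0|,\qquad M=H(x_1),\qquad B=B_\varrho(x_1).$$
Then $(2\varrho)^\nu M>C_1T(x_0)$, and $H\le2^\nu M$ on $B$.

The contribution of $\mathbb R^N\setminus B$ to $H(x_1)$ is at most $C\varrho^{-\nu}T(x_0)\le M/2$. On $B$ we have $g\le CM^{q-1}$. Splitting $B$ at distance $t$ from $x_1$ and using Hölder's inequality gives
$$M/2\le CM^{q-1}t^{N-\nu}+Ct^{-\nu/2}\|g\|_{L^{q'}(B)}.$$
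Taking $t$ to be a small multiple of $M^{-2/\nu}$, we obtain $\int_{B_\rho(x_0)}g^{q'}\ge c$. A maximal $2\rho$-separated set of such points $x_0$ gives the second family. ∎

Take $g=|\phi|$ and $\rho=1$. By (7) and (8), every solution of (3) satisfies:
$$\{|u|>\tau\}\text{ is covered by at most }C\|u\|^2\text{ balls of radius }2.\tag{10}$$

## 5. Localization up to energy c/ε

**Proposition 6.** For every $\delta>0$ there is $\theta_\delta>0$ such that every solution of (3) with $\varepsilon(1+\|u\|^2)\le\theta_\delta$ has $\phi=0$ outside $\mathcal V^\delta/\varepsilon$.

Fix $z\in\operatorname{supp}\omega\setminus\mathcal V$. By compactness of $\operatorname{supp}\omega\setminus\mathcal V^\delta$, it suffices to find $\rho_0,\theta>0$ such that $\varepsilon(1+\|u\|^2)\le\theta$ implies $\phi=0$ on $B_{\rho_0/\varepsilon}(z/\varepsilon)$. In this section $\varepsilon\le1$, and constants may depend on $z$.

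There are a unit vector $e$ and numbers $\kappa,\rho_0\in(0,\frac14)$ such that
$$\xi\cdot\nabla V(x)\ge\kappa\quad\text{and}\quad\xi\cdot\nabla\omega(x)\le0\qquad\text{if }|x-z|\le4\rho_0,\ |\xi-e|\le\kappa.\tag{11}$$
Indeed, take $e=\nabla V(z)/|\nabla V(z)|$ if $z\in\Lambda$, and $e=\nabla d_\Lambda(z)$ otherwise. Write
$$B(t)=B_{t/\varepsilon}(z/\varepsilon),\qquad Q(t)=\int_{B(t)}|\phi|,\qquad\beta=\frac p{\bar p-1}>1.$$

**Lemma 7.** There are $c_0,C_0>0$ with the following property. Let $u$ solve (3) with $\varepsilon\|u\|^2\le c_0$. Let $t,d>0$ satisfy $t+5d\le4\rho_0$, and let $0<\eta\le c_0$. Put
$$\phi_1=\phi1_{B(t+5d)},\qquad\phi_2=\phi-\phi_1,\qquad Q=Q(t+5d).$$
Assume

(i) $\Gamma*|\phi_2|\le\eta$ on $B(t+4d)$;

(ii) $\varepsilon Q\le c_0\,\eta\,d^{1+\nu}$.

Then
$$\int_{B(t)}\big(|\phi|+|\phi|^\beta\big)\le C_0\frac\eta d\,Q.$$

*Proof.* The constants $C$ below do not depend on $c_0$, which is chosen small at the end.

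*Step 1: the vector field.* By (7) and (i),
$$\tau<|u|\le C\,\Gamma*|\phi_1|\qquad\text{on }B(t+4d)\cap\{\phi\ne0\}.\tag{12}$$
So Lemma 5 applies with $g=|\phi_1|$, $U=B(t+3d)$ and $\rho=d$. The open set
$$\Omega=B(t+3d)\cap\{\Gamma*|\phi_1|>\eta\}$$
is covered by balls whose radii sum to at most
$$CQ/(\eta d^\nu)+Cd\|u\|^2\le Cc_0d/\varepsilon.$$
Hence $Z=Z_\Omega$ satisfies $|Z|\le d/(2\varepsilon)$.

Choose $0\le\zeta\le1$ with $\zeta=1$ on $B(t+d/2)$, $\zeta=0$ outside $B(t+3d/2)$, and $\operatorname{Lip}\zeta\le\varepsilon/d$. For a large constant $L\ge1/\kappa$, define
$$\psi(x)=\zeta(x-Z(x)),\qquad X=\psi\,\Big(\frac L\varepsilon e-Z\Big).$$
Then $\psi=1$ on $B(t)$, $\psi=0$ outside $B(t+2d)$, and $\operatorname{Lip}X\le C/d$.

Let $\Sigma=\{\Gamma*|\phi|\le2\eta\}$, which is closed and nonempty. By (i), $B(t+3d)\setminus\Sigma\subset\Omega$. Therefore
$$\psi\text{ is locally constant and }DX=-\psi I\quad\text{on }\mathbb R^N\setminus\Sigma.\tag{13}$$

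Also $X=(L/\varepsilon)\psi\,\xi$ with $|\xi-e|\le\kappa$. By (2) and (11), for $w\in\mathbb R$,
$$m(x,w)\ge\psi\big(c\,\omega_\varepsilon|w|^p-Cw^2+\tfrac12L\kappa w^2\big),$$
with $C$ independent of $L$. Fixing $L$ large, we get
$$m(x,w)\ge\psi\,(w^2+c\,\omega_\varepsilon|w|^p)\ \text{ for all }w,\qquad|\partial_wm(x,w)|\le C\psi|w|\ \text{ for }|w|\le\tau.\tag{14}$$

*Step 2: subtracting the background.* Let $v=R\phi_2$. On $B(t+4d)$ we have $\phi_2=0$ and $|v|\le C\eta\le\tau$, so $v$ solves (3) there. By (6),
$$\|u-v\|_1\le CQ,\qquad|u|+|v|\le C\,\Gamma*|\phi|.$$
We apply (9) to $u$ and to $v$, and estimate the three differences.

First, (14) gives $m(x,v)\le C_2\psi\eta^2$ for some constant $C_2$. Where $u^2\ge2C_2\eta^2$, (14) and (7) yield
$$m(x,u)-m(x,v)\ge\tfrac12m(x,u)\ge c\psi(|\phi|+|\phi|^\beta).$$
Elsewhere $|u|\le C\eta\le\tau$, so $\phi=0$ and $|m(x,u)-m(x,v)|\le C\eta|u-v|$. Thus
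$$\int\big(m(x,u)-m(x,v)\big)\ge c\int_{B(t)}(|\phi|+|\phi|^\beta)-C\eta Q.\tag{15}$$

Second, $\operatorname{div}X+N\psi$ vanishes outside $\Sigma$, and $|u|+|v|\le C\eta$ on $\Sigma$. Hence
$$\Big|\int(\operatorname{div}X+N\psi)\big(P(x,u)-P(x,v)\big)\Big|\le C\eta Q/d.\tag{16}$$

Third, we have
$$h_u=(1-V_\varepsilon)u+f_0(u)+\phi,\qquad h_v=(1-V_\varepsilon)v+f_0(v)+\phi_2.$$
Put $W=|h_u-h_v|+|u-v|$ and $Y=|h_u|+|h_v|+|u|+|v|$. Then $\|W\|_1\le CQ$ and $\Gamma*Y\le C\,\Gamma*|\phi|$. By (13), the kernels in $\mathcal E$ vanish at $(x,y)$ and at $(y,x)$ when $|x-y|<\operatorname{dist}(x,\Sigma)$. So
$$|\mathcal E(u)-\mathcal E(v)|\le\frac Cd\int W(x)\int_{|y-x|\ge\operatorname{dist}(x,\Sigma)}\Gamma(x-y)Y(y)\,dy\,dx.$$
Let $\bar x\in\Sigma$ be a point nearest to $x$. In the inner integral $|\bar x-y|\le2|x-y|$, so $\Gamma(x-y)\le C\Gamma(\bar x-y)$. The inner integral is therefore at most $C(\Gamma*|\phi|)(\bar x)\le C\eta$. This gives
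$$|\mathcal E(u)-\mathcal E(v)|\le C\eta Q/d.$$
Together with (15) and (16), this proves the lemma. ∎

*Proof of Proposition 6.* Suppose $\varepsilon(1+\|u\|^2)\le\theta$, with $\theta$ small. By (8), $\|\phi\|_1\le C\theta/\varepsilon$.

*Step 1: $Q(3\rho_0)$ is smaller than any power of $\varepsilon$.* Define
$$t_0=4\rho_0,\qquad d_j=\frac{\rho_0}{10j^2},\qquad t_j=t_{j-1}-5d_j>3\rho_0,\qquad\eta_j=d_j\min\Big\{c_0,\frac1{2C_0}\Big\}.$$
Let $\alpha=s/(N+2s+1)$. We claim that $Q(t_j)\le\frac12Q(t_{j-1})$ for $1\le j\le\varepsilon^{-\alpha}$. It suffices to check (i) and (ii) for $(t_j,d_j,\eta_j)$, by induction on $j$.

For (i), on $B(t_j+4d_j)$ we have
$$\Gamma*|\phi_2|\le\Big(\frac\varepsilon{d_j}\Big)^{N+2s}\frac{C\theta}\varepsilon\le C\theta\,\varepsilon^{2s}j^{2(N+2s+1)}\,d_j\le C\theta d_j\le\eta_j.$$
For (ii), the induction hypothesis gives $\varepsilon Q(t_{j-1})\le C\theta2^{-j}$. This is at most $c_0\eta_jd_j^{1+\nu}$ for all $j$ once $\theta$ is small. The claim follows, and so
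$$Q(3\rho_0)\le C\varepsilon^{-1}2^{-\varepsilon^{-\alpha}}.\tag{17}$$

*Step 2: $Q(\rho_0)=0$.* The region $B(2\rho_0)\setminus B(\rho_0)$ contains $\lfloor\rho_0/(5\varepsilon)\rfloor$ disjoint concentric annuli of width $5$. Each of the at most $C\theta/\varepsilon$ balls in (10) meets at most two of them. So there is $t\in[\rho_0,2\rho_0-5\varepsilon]$ such that $\phi=0$ on $B(t+5\varepsilon)\setminus B(t)$.

Apply Lemma 7 with this $t$, with $d=\varepsilon$ and $\eta=c_0$. Condition (ii) follows from (17). Condition (i) holds because $\Gamma*|\phi_2|\le Q(3\rho_0)+C\theta\varepsilon^{2s}$ on $B(t+4\varepsilon)$. Since now $\phi_1=\phi1_{B(t)}$, we get
$$\int|\phi_1|^\beta\le CQ/\varepsilon,\qquad\text{where }Q=\|\phi_1\|_1.$$
By (12) and the weak-type inequality for convolution with $|x|^{-\nu}$, we have $|\{\phi_1\ne0\}|\le CQ^{N/\nu}$. Hölder's inequality gives
$$Q^\beta\le C\varepsilon^{-1}Q^{1+(\beta-1)N/\nu}.$$
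If $Q>0$, then $Q^{(\beta-1)(N/\nu-1)}\ge c\varepsilon$. This contradicts (17) for small $\theta$, because $\varepsilon\le\theta$. Hence $Q=0$. ∎

By (7) and (8), the solutions in Proposition 6 satisfy
$$|u(x)|\le C\|u\|^2\operatorname{dist}(x,\mathcal V^\delta/\varepsilon)^{-N-2s},\tag{18}$$
with $C$ independent of $\delta$. Fix $\delta_1$ with $\mathcal V^{2\delta_1}\subset\Lambda$. By (18), there is $\theta_*\in(0,\theta_{\delta_1}]$ such that
$$\varepsilon(1+\|u\|^2)\le\theta_*\quad\Longrightarrow\quad|u|\le\tau\text{ outside }\Lambda/\varepsilon.\tag{19}$$
Such solutions solve (3) with $\omega\equiv1$.

## 6. Uniform bounds and proof of Theorem 1

In case (C), the next lemma is a compactness theorem of Devillanova–Solimini type [DS]. The tools of Section 4 give a short proof.

**Lemma 8.** For every $E\ge1$ there is $M(E)$, independent of $K$ and $\varepsilon$, with the following property. If $u$ solves (3), $\|u\|^2\le E$ and $\varepsilon(1+E)\le\theta_*$, then $\|u\|_\infty\le M(E)$. In cases (S) and (P) one can take $M(E)=CE^{C}$.

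*Proof.* In cases (S) and (P), choose $\ell$ with $\max\{\frac q{q-2},\frac p{p-1}\}<\ell<\frac p{p-2}$. Then $\Gamma\in L^{\ell'}$, and (7) gives
$$\|u\|_\infty\le C\|\phi\|_\ell\le C\|u\|_\infty^{p-1-p/\ell}\|u\|_p^{p/\ell}.$$
Since $p-1-p/\ell<1$, the claim follows.

In case (C), suppose there is a sequence of such solutions with $\|u_n\|_\infty\to\infty$. By (10), the sets $\{|u_n|>\tau\}$ are covered by a fixed number of balls $B_2(x_n^i)$. Along a subsequence, the translates $u_n(\cdot+x_n^i)$ converge weakly and almost everywhere. The inequality $|u|\le C\Gamma*|u|^{q-1}$ passes to the limits, so the limits are bounded by (BK). Hence there is $M\ge1$ such that
$$|\{|u_n|>M\}|\to0.$$

Fix a large $A>M$ and drop the index $n$. Put
$$S=\{|u|>A\},\quad g=|u|+|u|^{q-1},\quad g_1=g1_S,\quad g_2=g-g_1,\quad Q=\|g_1\|_1.$$
Then $Q>0$ for large $n$, and $Q\to0$ by Hölder's inequality. Below, $C$ is independent of $A$, and $n$ is large depending on $A$. We have
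$$\Gamma*g_2\le\|\Gamma\|_1(M+M^{q-1})+o(1)\le C,$$
so $|u|\le C+C\,\Gamma*g_1$. For large $A$ it follows that $\Gamma*g_1>1$ on $S$, and that $g_1\le C(\Gamma*g_1)^{q-1}$ everywhere.

Apply Lemma 5 with $U=S$, $\eta=1$ and $\rho=C_3Q^{1/\nu}$, where $C_3$ is so large that the first family is empty. Then $S$ is covered by at most $C$ balls of radius $2\rho$ centred in $S$. Let $\Omega$ be the union of the concentric balls of radius $3\rho$, and set
$$\psi=(1-\operatorname{dist}(\cdot,\Omega)/\rho)_+,\qquad X=-\psi Z_\Omega.$$
Then $|X|\le C\rho$, $\operatorname{Lip}X\le C$ and $|\operatorname{supp}\psi|\le C\rho^N$. On $\Omega$ we have $\psi=1$ and $DX=-I$.

By (19) we may use (9) with $\omega\equiv1$. Also $S\subset\Lambda/\varepsilon$, so $|X\cdot\nabla V_\varepsilon|\le C$. On $S$, (2) gives
$$m(x,u)\ge c|u|^p-Cu^2\ge c'A^{p+1-q}g_1.$$
All other single integrals in (9) are over $\operatorname{supp}\psi\setminus S$, and they are bounded by $C_A\rho^N$.

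In $\mathcal E(u)$ we use $|h|+|u|\le Cg$ and distinguish three kinds of pairs $(x,y)$.

- If both points lie in $S$, the kernels vanish unless $|x-y|\ge\rho$. These pairs contribute at most $C\rho^{-\nu}Q^2\le CQ$.
- If exactly one point lies in $S$, the contribution is at most $CQ$, since $\Gamma*g_2\le C$.
- If neither lies in $S$, the kernels vanish unless one point lies in $\operatorname{supp}\psi$. These pairs contribute at most $C_A\rho^N$.

Therefore
$$c'A^{p+1-q}Q\le CQ+C_AQ^{N/\nu}.$$
Divide by $Q$ and let $n\to\infty$. Since $p+1>q$, this is impossible for large $A$. ∎

*Proof of Theorem 1.* Let $C$ be the constant in Proposition 3. Choose a nondecreasing sequence $M_j\ge\max\{1,M(Cj)\}$, growing polynomially in cases (S) and (P). Take $K=M_k$. In case (P), the requirement $\lambda K^{r-p}\le\lambda_*$ then follows from $\lambda\le ck^{-\gamma}$ for suitable $c$ and $\gamma$.

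Decrease $c$ so that $k\le c/\varepsilon$ implies $\varepsilon(1+Ck)\le\theta_*$ and Proposition 3 applies. That proposition lets us choose, one after another, distinct pairs $\pm u_1,\dots,\pm u_k$ with the required signs and with $\|u_j\|^2\le Cj$.

By (19) the penalization is inactive. By Lemma 8, $\|u_j\|_\infty\le M_j\le K$, so the truncation is inactive too. After scaling back, the $u_j$ solve (1).

Finally, (18) with $\delta=\delta_1$ gives the decay away from $\Lambda$. If $\varepsilon(1+Cj)\le\theta_\delta$, it gives the decay away from $\mathcal V^\delta$. ∎

## 7. Proof of Theorem 2

Here $q=2^*$, $\nu=N-2s$, and $f=f_\infty$ is the untruncated nonlinearity. We keep the rescaled variables.

### Part (a)

Let $u>0$ be a solution. By (6) and (BK), $u$ is bounded, so Lemma 4 applies with $\omega\equiv1$ and $K$ large.

Let $\zeta\ge0$ be a cutoff equal to $1$ near the origin. Take $\psi=\zeta(\cdot/n)$ and $X=-\psi x$. By dominated convergence, the right side of (9) tends to $0$ as $n\to\infty$. Since $X\cdot\nabla V_\varepsilon\le0$, we obtain
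$$sa\int u^2\le\mu\Big(\frac Np-\frac{N-2s}2\Big)\int u^p.\tag{20}$$
It now suffices to prove $\int u^p\le C\int u^2$, with $C$ independent of $u$, $\mu$ and $\varepsilon$.

Write $u=G_b*\sigma$, where $\sigma=(b-V_\varepsilon)u+f(u)\ge u^{q-1}$. Let $B$ be any unit ball, and let $\ell=\inf_Bu>0$. Since $G_b$ is comparable to $\Gamma$,
$$\int_{2B}\sigma\le C\ell,\qquad u\le C|\cdot|^{-\nu}*(\sigma1_{2B})+C\ell\quad\text{on }B.$$
Recall that $N/\nu=q/2$. The weak-type inequality and Chebyshev's inequality give
$$|\{x\in B:u>t\}|\le C\min\{(\ell/t)^{q/2},\ \ell\,t^{1-q}\}.$$
The hypothesis says that $2<p\le q-2$, so $q>4$. Splitting at $t=1/\ell$,
$$\int_Bu^{q-2}\le C\int_0^{1/\ell}t^{q-3}(\ell/t)^{q/2}\,dt+C\ell\int_{1/\ell}^\infty t^{-2}\,dt\le C\ell^2\le C\int_Bu^2.$$
Integrate over the centre of $B$ and use $u^p\le u^2+u^{q-2}$. This gives $\int u^p\le C\int u^2$, which contradicts (20) for small $\mu$. ∎

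### Part (b)

We combine Proposition 6 with the Brezis–Nirenberg threshold [BN] and the sector method of Fortunato–Jannelli [FJ]. Use the functional $J$ with $K=\infty$.

Let $\mathcal G\subset O(2)$ be the trivial group or a dihedral group, and let $n$ be its order. Put
$$H_{\mathcal G}=\{u\in H^s:\ u\circ g=(\det g)\,u\text{ for all }g\in\mathcal G\}.$$
If $\mathsf S$ is the best Sobolev constant, then
$$[u]^2\ge n^{2s/N}\mathsf S\,\|u\|_q^2\qquad\text{for }u\in H_{\mathcal G}.\tag{21}$$
Indeed, the Caffarelli–Silvestre extension [CS] of $u$ vanishes on the walls of the $n$ sectors. Restrict it to one sector, extend it by zero, and apply the sharp trace inequality.

*Test functions.* A cut-off Sobolev extremal $\varphi\ge0$ of small scale $\varrho$ satisfies (see [SV] for the first estimate)
$$[\varphi]^2\le\mathsf S^{N/2s}+O(\varrho^\nu),\qquad\|\varphi\|_q^q=\mathsf S^{N/2s}+O(\varrho^N),$$
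$$\|\varphi\|_2^2=O(\varrho^{\min\{2s,\nu\}}|\log\varrho|),\qquad\|\varphi\|_p^p\ge c\varrho^{N-\nu p/2}.$$
Our hypothesis says that $N-\nu p/2<\min\{2s,\nu\}$. So we can fix $\varphi$ and a number $c_*$ with
$$\max_{t\ge0}\Big\{\tfrac{t^2}2\big([\varphi]^2+b\|\varphi\|_2^2\big)-\int F(t\varphi)\Big\}<c_*<\tfrac sN\mathsf S^{N/2s}.$$
Choose $z\in\Lambda$ with trivial stabilizer, and put
$$w(x)=\sum_{g\in\mathcal G}(\det g)\,\varphi(g^{-1}x-z/\varepsilon).$$
The cross terms in $[w]^2$ tend to zero with $\varepsilon$. Hence $\max_tJ(tw)\le nc_*$ for small $\varepsilon$.

*No concentration.* Let $u_i\in H_{\mathcal G}$ satisfy $J(u_i)\le nc_*$ and $J'(u_i)\to0$, where $\varepsilon$ may depend on $i$. By (4), the sequence is bounded. We claim that
$$\sup_i\int_{|u_i|>A}|u_i|^q\to0\qquad\text{as }A\to\infty.\tag{22}$$
Otherwise a diagonal argument gives a subsequence, a number $\sigma>0$ and levels $A_i\to\infty$ such that
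$$\int_{|u_i|>A_i}|u_i|^q\to\sigma,\qquad\int_{|u_i|>A_i^2}|u_i|^q\to\sigma,\qquad\int_{|u_i|>A_i}\omega_\varepsilon|u_i|^q\to\sigma'\le\sigma.$$
The functions $w_i=\operatorname{sign}(u_i)(|u_i|-A_i)_+$ lie in $H_{\mathcal G}$, and $\|w_i\|_q^q\to\sigma$. Testing $J'(u_i)$ with $w_i$ gives $[w_i]^2\le\sigma'+o(1)$. By (21), $n^{2s/N}\mathsf S\sigma^{2/q}\le\sigma'$, and hence $\sigma'\ge n\mathsf S^{N/2s}$. But
$$nc_*+o(1)\ge J(u_i)-\tfrac12J'(u_i)u_i\ge\tfrac sN\int\omega_\varepsilon|u_i|^q.$$
This contradiction proves (22).

*Conclusion.* For fixed $\varepsilon$, (22) gives a subsequence converging in $L^q_{\rm loc}$. By strong monotonicity, $J$ then satisfies the Palais–Smale condition in $H_{\mathcal G}$ at levels at most $nc_*$.

The flow from Proposition 3 is defined in the same way for $K=\infty$, and it preserves $H_{\mathcal G}$. Starting it in $\partial\mathcal B\cap\mathbb R_+w$ gives a nonzero solution $u\in H_{\mathcal G}$ of (3) with $J(u)\le nc_*$. This solution is positive if $\mathcal G$ is trivial, and changes sign otherwise.

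By (22) and (BK), $\|u\|_\infty\le M$ for some $M\ge1$ independent of $\varepsilon$. So $u$ solves (3) with $K=M$. For this fixed $K$, conditions (2) hold with $\bar p=p$ and constants depending on $M$. Sections 4 and 5 therefore apply. By (18) and (19), for small $\varepsilon$ the function $u$ solves the original equation and satisfies the bound in (CG).

Finally, $\|u\|^2\le C\|u\|_q^q$ by the equation. Together with (21) and (4), this gives $cn\le\|u\|^2\le Cn$, with constants independent of $n$. Taking the trivial group and $k-1$ dihedral groups of rapidly increasing orders gives $k$ distinct pairs. ∎
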